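# Instance-Dependent Bounds for Certified Lipschitz Optimization without a Slope Margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding and certifying an $\varepsilon$-maximizer of an $L$-Lipschitz function $f$ on $[0,1]^d$, with the sup norm, from exact evaluations. For $d\ge2$, the best known upper and lower bounds differ by a factor of order $(1-\mathrm{Lip}(f)/L)^{-(d-1)}$, which is infinite when $\mathrm{Lip}(f)=L$. We treat all $L$-Lipschitz functions. Let $\Gamma:=\min\{(1-\mathrm{Lip}(f)/L)^{-1},L/\varepsilon\}$. Against algorithms that know $f$ exactly, the best possible competitive ratio is of order $\Gamma^{d-1}$. If $f$ is only known up to $\varepsilon$, the optimal sample complexity equals, up to one evaluation, a covering number $Q(f,\varepsilon)$, which can be polynomially smaller than the known integral bound. Our main result is that a single algorithm, knowing nothing about $f$ or $\varepsilon$, needs only $O_d(Q\log^{d/2+5}(2\Gamma))$ evaluations. The exponent of the logarithm is optimal up to an absolute additive constant. The key tool is an incidence bound for points and orthants.

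## 1 Introduction

A certified optimization method has to prove that its output is nearly optimal. For Lipschitz functions, Bachoc, Cesari and Gerchinovitz (2021) showed that the cost of this proof is governed by an integral, provided that the slope of $f$ stays away from the known bound $L$. They left the case $\mathrm{Lip}(f)=L$ open in dimension $d\ge 2$. In this paper we remove the slope condition.

### 1.1 Setting: Error Certificates and Two Benchmarks

Let $\mathcal X:=[0,1]^d$, let $\|\cdot\|$ be the sup norm, and let $f:\mathcal X\to\mathbb R$ be $L$-Lipschitz, with $L$ known. We write $f^\star:=\max f$, $\Delta:=f^\star-f$ and $\lambda:=\mathrm{Lip}(f)/L\in[0,1]$.

**Protocol.** At round $n$, a deterministic algorithm queries $x_n\in\mathcal X$, observes $f(x_n)$, and outputs a recommendation $x_n^\star$ and a certificate $\xi_n$. It is *certified* if $f^\star-f(x_n^\star)\le\xi_n$ for all $n$ and all $L$-Lipschitz $f$. For $\varepsilon\in(0,L]$, its sample complexity is $\sigma(A,f,\varepsilon):=\inf\{n:\xi_n\le\varepsilon\}$.

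**Benchmarks.** With $A$ ranging over certified algorithms and $g$ over $L$-Lipschitz functions, let
$$\sigma_{\rm ex}(f,\varepsilon):=\inf_A\sigma(A,f,\varepsilon),\qquad \sigma_{\rm loc}(f,\varepsilon):=\inf_A\ \sup_{\|g-f\|_\infty\le\varepsilon}\sigma(A,g,\varepsilon).$$
The first is the benchmark of earlier work, in which the algorithm may be designed for $f$. In the second, its designer knows the objective only up to the target accuracy.

### 1.2 Main Contributions and Outline of the Paper

Define
$$I(f,\varepsilon):=L^d\int_{\mathcal X}\frac{dx}{(\Delta(x)+\varepsilon)^d},\qquad \Gamma:=\min\Big\{\frac1{1-\lambda},\frac L\varepsilon\Big\}.$$
Let $Q(f,\varepsilon)$ be the smallest number of cubes of the form
$$B\big(c,\ \max\{\Delta(c)-\varepsilon,\ \varepsilon\}/L\big),\qquad c\in\mathcal X,\tag{1}$$
that cover $\mathcal X$.

**Theorem (informal statement).** *Let $d\ge2$. For every $L$-Lipschitz $f$ and every $\varepsilon$, we have $|\sigma_{\rm loc}(f,\varepsilon)-Q(f,\varepsilon)|\le1$, and one fixed certified algorithm $A^\star$ satisfies*
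$$\sigma(A^\star,f,\varepsilon)\le C_d\min\big\{Q(f,\varepsilon)\log^{d/2+5}(2\Gamma),\ I(f,\varepsilon)\big\}.$$
*No algorithm achieves an exponent smaller than $\max\{1,\lfloor d/2\rfloor-2\}$. With $\sigma_{\rm ex}$ as the benchmark, the best achievable ratio is of order $\Gamma^{d-1}$.*

**Outline.**

- Section 2 determines the optimal ratio to $\sigma_{\rm ex}$. It shows that a polylogarithmic ratio requires a different benchmark.
- Section 3 characterizes $\sigma_{\rm loc}$ and compares it with the integral.
- Section 4 presents the algorithm.
- Section 5 proves that the logarithmic factor is necessary and states the main theorem formally.

The incidence bound and the constructions of Section 5 are in the Supplementary Material.

### 1.3 Related Works

**Certified optimization.** Certifying by covering the domain with balls goes back to Evtushenko (1971). For $d=1$, Hansen et al. (1991) showed that Piyavskii's algorithm is within a constant factor of the best cover. Building on Bouttier et al. (2020), Bachoc et al. (2021, Theorem 3) proved, for $\lambda<1$, that their algorithm c.DOO satisfies
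$$\sigma(\mathrm{c.DOO},f,\varepsilon)\le C_d\,I(f,\varepsilon).\tag{2}$$
They also proved a lower bound on $\sigma_{\rm ex}$ of order $(1-\lambda)^dI/\log(L/\varepsilon)$. We always run c.DOO with the bound $2L$, so that (2) also holds for $\lambda=1$. De Montbrun and Gerchinovitz (2024) extended these results to inexact evaluations.

The closest work is that of Zhao (2026), whose setting is the same as ours. For $d\ge2$, Zhao improves the lower bound to the order $(1-\lambda)^{d-1}I$ and shows that this is sharp for algorithms designed for $f$. That paper points out that the gap remains for algorithms that do not know $f$. Its lower bound reaches $\lambda=1$ only under a slope margin near the maximizers. We address both points.

**Techniques.** Local minimax benchmarks such as $\sigma_{\rm loc}$ appear in Cai and Low (2015) and Zhu et al. (2016). Competing with the shortest certificate up to logarithms is the goal of Baran and Demaine (2005) for Lipschitz curves, and of Abo Khamis et al. (2016), who use dyadic boxes, for database joins. Our reweighting step comes from Clarkson (1993) and Brönnimann and Goodrich (1995).

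Lemma 2 is a Zarankiewicz-type bound in the line of Basit et al. (2021) and Chan and Har-Peled (2023). The bounds of this type that we know have exponent $d-O(1)$ for orthants, whereas we need $d/2$. Our lower bound uses a point–box configuration in the manner of Chazelle (1990), built from the nets of Faure (1982).

### 1.4 Recurring Notation

From now on $L=1$, without loss of generality. The *cube* $B(c,R)$ is the closed ball of $\mathbb R^d$ with center $c$ and radius $R$. The symbol $\lesssim$ hides constants that depend only on $d$, and $\log$ is in base 2.

Given the queries made so far, the upper envelope and the best value are
$$U(x):=\min_i\{f(x_i)+\|x-x_i\|\},\qquad \hat f:=\max_if(x_i).$$
Unless stated otherwise, our algorithms recommend their best query and output the valid certificate $\max_{\mathcal X}U-\hat f$.

## 2 Warmup: Certified DOO Is Optimal against $\sigma_{\rm ex}$

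Given $A$ and $\varepsilon$, let $A^+$ follow $A$ until $\xi_n\le\varepsilon$ and query $x_n^\star$ from then on. The next fact is known (see Zhao, 2026, Lemma 2).

**Lemma 1.** *If $A$ is certified, the cubes $B(y,\Delta(y)+\varepsilon)$ centered at the first $\sigma(A,f,\varepsilon)+1$ queries $y$ of $A^+$ cover $\mathcal X$.*

*Proof.* Let $n:=\sigma(A,f,\varepsilon)$. The envelope $U$ of these queries is 1-Lipschitz and agrees with $f$ on them, so $A$ behaves identically on $U$ and on $f$ for $n$ rounds. Hence $\max U\le f(x_n^\star)+\varepsilon\le f^\star+\varepsilon$, which is the claim. ∎

**Theorem 1.** *Let $d\ge2$, $\lambda\in[0,1]$ and $\varepsilon\in(0,1]$. Then*
$$\Gamma^{d-1}\lesssim\ \inf_A\sup_{\mathrm{Lip}(f)\le\lambda}\frac{\sigma(A,f,\varepsilon)}{\sigma_{\rm ex}(f,\varepsilon)}\ \lesssim\Gamma^{d-1},$$
*and c.DOO attains the upper bound.*

*Proof. Upper bound.* We follow Zhao (2026, Lemma 1), adding the case $\lambda=1$. Let $R:=\Delta(c)+\varepsilon\le2$ and $u:=\|x-c\|\le R$. Then $\Delta(x)+\varepsilon$ is at least $R-u$, and at least $\max\{\varepsilon,(1-\lambda)R\}\ge R/(2\Gamma)$. Therefore
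$$\int_{B(c,R)\cap\mathcal X}\frac{dx}{(\Delta(x)+\varepsilon)^d}\lesssim\int_0^R\frac{u^{d-1}\,du}{(R-u+R/(2\Gamma))^d}\lesssim\Gamma^{d-1}.\tag{3}$$
Lemma 1 gives $I\lesssim\Gamma^{d-1}\sigma_{\rm ex}$, and (2) concludes.

*Lower bound.* The ratio is at least 1, so assume $\Gamma\ge16$. We hide a peak in the valley function of Zhao (2026, Theorem 5). Split $\mathcal X$ into $p^d$ cubes of radius $R:=1/(2p)$, where $p:=\lceil1/(\varepsilon\Gamma)\rceil$. Then $R\ge4\varepsilon$ and $(1-\lambda)R\le\varepsilon$. Let $h$ be the distance to the set of their centers. For $z\in\mathcal X$ with $pz_1\in\mathbb Z$, we have $h(z)=R$, and we set
$$f_0:=\min\{\lambda h,\ \lambda R-2\varepsilon\},\qquad f_z:=\max\{f_0,\ \lambda(R-\|\cdot-z\|)\}\le\lambda h .$$
Querying the centers and $z$ gives $U\le R$ and $\hat f=\lambda R$. Hence $\sigma_{\rm ex}(f_z,\varepsilon)\le p^d+1$.

Outside the open cube of radius $3\varepsilon$ around $z$, the function $f_z$ equals $f_0$ and has no $\varepsilon$-optimal point. There are $M\ge p(6\varepsilon)^{-(d-1)}$ choices of $z$ for which these open cubes are disjoint. Run $A$ on $f_0$ for $n<M/2$ rounds. One of the cubes contains no query and no recommendation, so the corresponding $f_z$ has $\sigma(A,f_z,\varepsilon)>n$. The ratio is thus at least $M/(4p^d)\ge(\Gamma/12)^{d-1}/4$. ∎

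In this proof, the benchmark wins only because it is told the location of a bump of height $2\varepsilon$. The benchmark $\sigma_{\rm loc}$ withholds this information.

## 3 Characterization of $\sigma_{\rm loc}(f,\varepsilon)$

**Theorem 2.** *For every 1-Lipschitz $f$ and every $\varepsilon$,*
$$Q(f,\varepsilon)-1\le\sigma_{\rm loc}(f,\varepsilon)\le Q(f,\varepsilon)+1 .$$
*If $d\ge2$, then also $\Gamma^{-(d-1)}I\lesssim Q\lesssim I$.*

*Proof.* Let $g:=\min\{f,f^\star-2\varepsilon\}+\varepsilon$. Then $\|g-f\|_\infty\le\varepsilon$ and $\max g-g+\varepsilon=\max\{\Delta-\varepsilon,\varepsilon\}$. Lemma 1 applied to $g$ gives $\sigma(A,g,\varepsilon)\ge Q-1$ for every certified $A$.

Conversely, query a maximizer of $f$ and the centers of an optimal cover (1), and suppose that the objective is any $g'$ within $\varepsilon$ of $f$. The best observed value satisfies $\hat f\ge f^\star-\varepsilon$. On a cube of radius $\varepsilon$ we have $U\le\hat f+\varepsilon$. On any other cube of the cover, $U\le g'(c)+\Delta(c)-\varepsilon\le f^\star\le\hat f+\varepsilon$. So the certificate is at most $\varepsilon$.

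Finally, the radii in (1) lie between $(\Delta+\varepsilon)/3$ and $\Delta+\varepsilon$. Hence (3) gives $I\lesssim\Gamma^{d-1}Q$, and (2) applied to $g$ gives $Q\lesssim I$. ∎

The first two inequalities use no property of the cube and hold on every compact metric space.

**Example.** For small $\varepsilon$, let $\Delta(x):=\min\{\|x\|,\ |x_1-\frac12|+2\varepsilon\}$. Then $I\gtrsim\varepsilon^{-(d-1)}$, while $Q\lesssim1$. Indeed:

- boundedly many cubes centered on $\{x_1=\frac34\}$ and $\{x_1=\frac38\}$ cover $\{x_1\ge\frac14\}$;
- the cubes centered at $0$ and at the points $e_j/4$ cover $\{\|x\|\le\frac18\}$;
- $\Delta\ge\frac18$ everywhere else.

## 4 A Single Algorithm Has Sample Complexity $Q(f,\varepsilon)$ up to Logarithms

We define an algorithm $A_m$ for each integer $m\ge2$, and remove this parameter in Section 5. The algorithm keeps weights on cubes that might belong to a small cover. Each query either covers much of the remaining region or discards much of the weight.

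### 4.1 The Algorithm

Let $\theta:=2^{-m}$ and $U_\theta(x):=\min_i\{f(x_i)+(1+\theta)\|x-x_i\|\}$. We extend $f$ to $\mathbb R^d$ by composing it with the coordinatewise projection onto $\mathcal X$, and querying a point means querying its projection. This changes neither $\mathrm{Lip}(f)$ nor $f^\star$, and projecting does not increase distances to points of $\mathcal X$.

The algorithm runs in phases $\rho=\frac12,\frac14,\dots$. At the start of phase $\rho$, it fixes $\delta:=\theta\rho$, the current best value $\hat f_0$, and the following sets.

- The *active set* is $Y:=\{x\in\mathcal X:U(x)\ge\hat f_0\}$. It contains every maximizer.
- $G$ is the set of *cells*, that is, half-open dyadic cubes of side $\delta$, that meet $Y$.
- $H$ is the set of *candidates*: the half-open cubes of side $s\in\{\rho,2\rho,4\rho,\dots,2\rho/\theta^2\}$ that are unions of cells and contain a cell of $G$.

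A cube with center $y$ and radius $t$ is *$\ell$-good* if $2t\le\rho$ or $f(y)+(1+\theta)t\le\ell$. One query decides this. If $B(y,t)\subset B(c,R)$, then $\|y-c\|\le R-t$, so every subcube of an $\ell$-good cube is $\ell$-good. Once the center of an $\ell$-good cube has been queried,
$$U_\theta\le\max\{\ell,\ \hat f+\rho\}\quad\text{on its intersection with }\mathcal X.\tag{4}$$

Let $\kappa:=c_dm^{-d/2-1}$, with $c_d$ small enough for Lemma 3, and let $C_d$ be large enough for Lemma 4.

> **Procedure** $\mathrm{Cover}(\ell,N)$. Give each candidate weight $w=1$ and set $G':=G$. Repeat the following step until $G'=\varnothing$ (*success*) or until $C_dNm/\kappa$ steps have been made (*failure*).
>
> (a) If the candidates containing some cell of $G'$ have total weight at most $w(H)/(2N)$, pick one such cell and double their weights.
>
> (b) Otherwise, query the center of the cube $P$ given by Lemma 3. If $P$ is $\ell$-good, remove from $G'$ the cells contained in $P$. If not, set to zero the weight of every candidate containing $P$.

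> **Algorithm** $A_m$. Query any point. Then, in each phase $\rho$, do the following for $N=1,2,4,\dots$
>
> 1. Bisect over the levels $\ell=\hat f_0+i\delta$, $-3\le i\le2/\theta$, calling $\mathrm{Cover}(\ell,N)$, until a failure at some $\ell$ and a success at $\ell+\delta$ are found. The lowest level counts as a failure and the highest as a success, without being tested.
> 2. If $U_\theta\le\hat f+\rho$ on $Y$, end the phase.

**Theorem 3.** *If $2^m\ge4\Gamma$, then $\sigma(A_m,f,\varepsilon)\lesssim m^{d/2+4}\,Q(f,\varepsilon)$.*

### 4.2 Every Query Makes Progress

The following lemma is proved in Section A.

**Lemma 2.** *Let $\mathcal P$ and $\mathcal O$ be finite sets with nonnegative weights $\mu$ and $\nu$, whose elements carry vectors in $\{0,\dots,2^h-1\}^d$, where $h\ge1$. Write $p<q$ if $p_i<q_i$ for all $i$. Suppose that $\mu(A)\le1$ or $\nu(B)\le1$ whenever $A\subset\mathcal P$ and $B\subset\mathcal O$ satisfy $p<q$ for all $(p,q)\in A\times B$. Then*
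$$\sum_{p<q}\mu(p)\nu(q)\lesssim h^{d/2}\big(\mu(\mathcal P)+\nu(\mathcal O)\big).$$

**Lemma 3.** *In case (b), there is a cube $P$ that contains more than $\kappa|G'|/N$ cells of $G'$ and lies in candidates of total weight more than $\kappa\,w(H)/N$.*

*Proof.* Let $\mu$ be the counting measure on $G'$ and let $\nu$ be $w$, both rescaled to total mass $N/\kappa$. Since (a) does not apply, the pairs (cell, candidate containing it) have total $\mu\otimes\nu$-mass greater than $N/(2\kappa^2)$.

Split these pairs into groups. A group is indexed by a side $s$ and two dyadic cubes $D,D'$ of side $s/2$, where $D$ is the translate of $D'$ by a vector of $\frac s2\{0,1,2\}^d$. It consists of the cells in $D$ and the candidates of side $s$ whose lower corner is in $D'$. Every pair occurs in some group. Each cell belongs to at most $3^d(2m+2)$ groups, and each candidate to $3^d$.

Within a group, index the cells relative to $D$ by vectors $x$, and the corners relative to $D'$ by vectors $a$. Containment in coordinate $i$ means $x_i\ge a_i$ for offset 0, holds automatically for offset 1, and means $x_i<a_i$ for offset 2. After reflecting and shifting coordinates, containment is therefore the relation $<$ of Lemma 2, with $h=3m+1$.

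If every group satisfied the hypothesis of Lemma 2, the total mass would be $\lesssim m^{d/2+1}N/\kappa$. For small $c_d$ this is a contradiction. So some group has cells $A$ and candidates $B$, all containing $A$, with $\mu(A)>1$ and $\nu(B)>1$.

The corners of the candidates in $B$ differ by less than $s/2$, so their intersection is a box with all sides longer than $s/2$. The cells of $A$ lie in this box and in $D$. Hence some cube $P$ of side $s/2$ inside the box contains them all. ∎

**Lemma 4.** *If $G$ can be covered by at most $N$ candidates that are $\ell$-good, then $\mathrm{Cover}(\ell,N)$ succeeds.*

*Proof.* Fix such a cover, of size $N_0\le N$. A candidate contains at most $(2/\theta^3)^d$ cells, and a cell lies in at most $(2m+2)(2/\theta^3)^d$ candidates. Thus $\ln(|G|/N_0)\lesssim m$ and $\ln(|H|/N_0)\lesssim m$.

The weights of the $N_0$ good candidates are never set to zero, and each step (a) doubles at least one of them. After $u$ steps (a) and $v$ steps (b) in which $P$ is not good, convexity and Lemma 3 give
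$$N_0\,2^{u/N}\le w(H)\le|H|\,e^{u/(2N)-\kappa v/N}.$$
Since $\ln2>1/2$, we get $u\lesssim Nm$ and $v\lesssim Nm/\kappa$.

Every other step removes from $G'$ at least one cell, and at least a fraction $\kappa/N$ of its cells. After $O_d(Nm/\kappa)$ such steps, at most $N$ cells remain, and $N$ further such steps remove them. ∎

### 4.3 Proof of Theorem 3

**Step 1: the active set is nearly optimal.** We claim that, at the start of phase $\rho$,
$$f^\star\le\hat f_0+2\rho\qquad\text{and}\qquad\Delta\le6\rho/\theta\ \text{ on }Y.\tag{5}$$
This is clear for $\rho=\frac12$. At the end of phase $\rho$, we have $U\le U_\theta\le\hat f+\rho$ on $Y$ and $U<\hat f$ elsewhere. So the certificate is at most $\rho$, and $f^\star\le\hat f+\rho$.

Let $x$ be active in the next phase. Then $x\in Y$, and some query $y$ satisfies
$$\hat f\le f(y)+\|x-y\|\qquad\text{and}\qquad f(y)+(1+\theta)\|x-y\|\le\hat f+\rho .$$
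Hence $\|x-y\|\le\rho/\theta$ and $f(x)\ge\hat f-2\rho/\theta$. This gives $\Delta(x)\le3\rho/\theta$ and proves (5).

It therefore suffices to bound the cost of the phases with $\rho\ge\varepsilon/2$.

**Step 2: a small cover by good candidates.** Fix an optimal cover $B(c_i,R_i)$, $i\le Q$, of the form (1). If $R_i>\varepsilon$, then on $B(c_i,R_i)$ we have $\Delta\ge\varepsilon+(1-\lambda)R_i\ge R_i/\Gamma\ge4\theta R_i$. Also $\varepsilon\le R_i$ and $\Delta(c_i)\le2R_i$ for every $i$. So every $x\in B(c_i,R_i)$ satisfies
$$\Delta(x)\le3R_i\qquad\text{and}\qquad R_i\le\max\{\varepsilon,\ \Delta(x)/(4\theta)\}.\tag{6}$$

We claim that $G$ can be covered by $N_\rho$ candidates that are $\ell$-good for all $\ell\ge f^\star-2\delta$, where
$$N_\rho\lesssim\sum_{i:\,R_i\le2\rho/\theta^2}\min\{1,(R_i/\delta)^d\}.\tag{7}$$
By (5) and (6), the cubes of the cover that meet $Y$ have $R_i\le2\rho/\theta^2$. We distinguish three cases, and discard any constructed cube that contains no cell of $G$.

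*Case $R_i>2\rho$.* Drop the index $i$. Since $R>\varepsilon$, we have $f(c)=f^\star-R-\varepsilon$. The cells meeting $B(c,R)$ form a box inside $B(c,R+\delta)$. This box is a union of at most $5^d$ grid cubes of dyadic side $s\in(R/2,R]$. Such a cube has radius $t\le R/2$ and a center $y$ with $\|y-c\|\le R+\delta-t$. Using $\delta\le\theta R/2$,
$$\begin{aligned}f(y)+(1+\theta)t&\le f(c)+\lambda(R+\delta-t)+(1+\theta)t\\&\le f^\star-\varepsilon-\tfrac12(1-\lambda)R+\delta+\tfrac12\theta R\\&\le f^\star-\frac R{2\Gamma}+\theta R\ \le\ f^\star-\theta R\ \le\ f^\star-2\delta .\end{aligned}$$

*Case $\delta\le R_i\le2\rho$.* Use at most $5^d$ dyadic cubes of side $\rho$. These are good at every level.

*Case $R_i<\delta$.* Let $E$ be the part of $\mathcal X$ covered by these cubes. Let $Z\subset E$ be a maximal set of points at mutual distances greater than $3\rho$. Then $7^d|Z|$ dyadic cubes of side $\rho$ cover $E$, and it remains to bound $|Z|$.

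Let $z\in Z$. By (6), $\Delta\le4\delta$ on $B(z,\delta)$. Since $\varepsilon<\delta$ in this case, (6) also shows that every cube of the cover meeting $B(z,\delta)$ has $R_i\le\rho$. Such a cube meets $B(z,\delta)$ for only one $z\in Z$. As $B(z,\delta)\cap\mathcal X$ has volume at least $\delta^d$, the numbers $\min\{1,(2R_i/\delta)^d\}$, summed over the cubes meeting it, add up to at least 1. This bounds $|Z|$ and proves (7).

**Step 3: the cost of a phase.** Suppose $N\ge N_\rho$. By Lemma 4, all levels $\ell\ge f^\star-2\delta$ succeed. So the failing level returned by the bisection is below $f^\star-2\delta$, and the successful level $\ell'$ is below $f^\star$. By (5), $\ell'$ is not the highest level, so it was really tested.

By (4), $U_\theta\le\max\{\ell',\hat f+\rho\}$ on $Y$. At a maximizer, $U_\theta\ge f^\star>\ell'$, so this maximum equals $\hat f+\rho$ and the phase ends.

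A bisection makes $O(m)$ calls, each with $\lesssim Nm^{d/2+2}$ queries. Summing over the values of $N$, the phase costs $\lesssim N_\rho m^{d/2+3}$ queries.

**Step 4: summing over phases.** Fix $i$ in (7). At most $3m+2$ dyadic values of $\rho$ lie in $[\theta^2R_i/2,\,R_i/\theta]$, and larger values contribute a geometric series. Hence $\sum_\rho N_\rho\lesssim mQ$, which concludes the proof. ∎

## 5 Optimality of the Logarithmic Factor

The next result is proved in Section B.

**Theorem 4.** *Let $d\ge2$, let $\varepsilon$ be small enough in terms of $d$, and let $\lambda\in[1-\varepsilon,1]$, so that $\Gamma=1/\varepsilon$. For every certified algorithm $A$, there is a function $f$ with $\mathrm{Lip}(f)\le\lambda$ and*
$$\frac{\sigma(A,f,\varepsilon)}{Q(f,\varepsilon)}\gtrsim\max\Big\{\log\Gamma,\ \frac{(\log\Gamma)^{\lfloor d/2\rfloor-2}}{(\log\log\Gamma)^{\lfloor d/2\rfloor}}\Big\}.$$

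The choice $\lambda=1$ gives the boundary case. The choice $\varepsilon=1-\lambda$ shows that the dependence on $1-\lambda$ is also necessary.

We now define $A^\star$. It gives the odd rounds to c.DOO and, for each $j\ge1$, the odd multiples of $2^j$ to a copy of $A_{2^j}$. Each copy uses only its own observations, and repeats its last query if it makes no further one. The recommendation and the certificate use all observations.

**Theorem 5.** *Let $d\ge2$. For every 1-Lipschitz $f$ and every $\varepsilon\in(0,1]$,*
$$\sigma(A^\star,f,\varepsilon)\lesssim\min\big\{\log^{d/2+5}(2\Gamma)\,\sigma_{\rm loc}(f,\varepsilon),\ \ \Gamma^{d-1}\sigma_{\rm ex}(f,\varepsilon),\ \ I(f,\varepsilon)\big\},$$
*and $\sigma_{\rm loc}$ is within 1 of $Q$. For no certified algorithm can the exponent $d/2+5$ be lowered below $\max\{1,\lfloor d/2\rfloor-2\}$, or the factor $\Gamma^{d-1}$ be improved by more than a constant.*

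*Proof.* Let $m$ be the smallest power of two with $m\ge\log(4\Gamma)$. The copy $A_m$ receives one round out of every $2m$. Theorem 3 and the inequality $Q\le2\sigma_{\rm loc}$ give the first bound.

By the proof of Lemma 1, the certificate of $A^\star$ is at most that of its copy of c.DOO. The other two bounds therefore follow from Theorem 1 and (2). The remaining claims are Theorems 1, 2 and 4. ∎

**Other domains.** The geometric assumption of Bachoc et al. (2021) allows finite unions of boxes. No polylogarithmic ratio is possible in that generality, as we prove in Section B.

**Proposition 1.** *Let $d\ge2$, let $\mathcal X=([-1,0]\cup[1,3])\times[0,1]^{d-1}$, and let $\varepsilon\le1/100$. For every certified $A$, there is a 1-Lipschitz $f$ with $Q(f,\varepsilon)\lesssim1$ and $\sigma(A,f,\varepsilon)\gtrsim\varepsilon^{-(d-1)}$.*

## 6 Conclusions and Open Problems

**Contributions.** We bounded the cost of certification for all $L$-Lipschitz functions on the cube, including the boundary case. In dimension $d\ge2$, not knowing $f$ costs a factor of order $\Gamma^{d-1}$ against an algorithm that knows it exactly. Against one that knows it up to $\varepsilon$, the worst-case factor is $\log^{d/2+O(1)}(2\Gamma)$.

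**Limitations and open problems.** The exact exponent of the logarithm remains open between $\max\{1,\lfloor d/2\rfloor-2\}$ and $d/2+5$, and Theorem 4 is proved only for $1-\lambda\le\varepsilon/L$. Theorem 3 relies on the sup norm, and we do not know the optimal ratio for the Euclidean norm on the cube. Finally, we counted evaluations only. Our constants are doubly exponential in $d$, and $A^\star$ does not have the near-linear running time of c.DOO.

---

# Supplementary Material

## A A Useful Result on Incidences: Proof of Lemma 2

Call a pair $p<q$ an *edge*, with mass $\mu(p)\nu(q)$. Call $A\times B$ *complete* if all its pairs are edges. The *type* $u(p,q)\in\{1,\dots,h\}^d$ of an edge lists, for each $i$, the position of the highest binary digit in which $p_i$ and $q_i$ differ.

Consider edges $(p,q)$, $(p',q)$ and $(p,q')$, of types $u$, $u'$ and $u''$. We have $p'_i<q'_i$ in each of the following cases:

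1. $p_i'\le p_i$, which holds in particular if $u'_i>u_i$;
2. $q_i'\ge q_i$, which holds in particular if $u''_i>u_i$;
3. $u'_i=u_i=u''_i$. Here all four numbers agree above position $u_i$, where $p'_i$ has digit 0 and $q'_i$ has digit 1.

For an edge $e=(p,q)$ and a sign pattern $\omega\in\{-1,0,1\}^d$, let
$$A_\omega(e):=\{p'<q:\operatorname{sign}(u(p',q)-u(e))=\omega\},$$
$$B_\omega(e):=\{q'>p:\operatorname{sign}(u(p,q')-u(e))=\omega\}.$$
By cases 1–3, $A_\omega(e)\times B_{-\omega}(e)$ is complete. Hence
$$\mu(A_\omega(e))\le1\quad\text{or}\quad\nu(B_{-\omega}(e))\le1.\tag{8}$$
Let $K:=2^{d+2}$. Call $e$ *heavy* if $\nu(B_0(e))\ge K$ or $\mu(A_0(e))\ge K$, and *light* otherwise.

**Heavy edges.** By symmetry, it suffices to treat the edges with $\nu(B_0(e))\ge K$. Fix $p$ and a type $u$ such that $B:=\{q>p:u(p,q)=u\}$ has $\nu(B)\ge K$. For $q\in B$, let $D(q)$ be the set of $q'\in B$ with $q'_i\ge q_i$ for at least $d/2$ indices $i$.

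For all $q,q'\in B$, we have $q'\in D(q)$ or $q\in D(q')$. So the set $B':=\{q\in B:\nu(D(q))\le2^d\}$ satisfies $\nu(B')^2\le2^{d+1}\nu(B')$, and therefore $\nu(B')\le\nu(B)/2$. Up to a factor 2, we may thus count only the edges $(p,q)$ with $q\notin B'$.

For such an edge, there is a set $J$ of at least $d/2$ indices with
$$\nu\{q'\in B:\ q'_i\ge q_i\text{ for all }i\in J\}>1 .$$
By cases 2 and 3, this set forms a complete pair with
$$\{p'<q:\ u_i(p',q)=u_i\text{ for all }i\notin J\}.$$
The latter set contains $p$ and must have $\mu$-mass at most 1. For fixed $q$ and $J$, there are at most $h^{d/2}$ sets of this form. So the edges under consideration have total mass at most $2^{d+1}h^{d/2}\nu(\mathcal O)$.

**Light edges.** Label an edge $e$ by the set $\{\omega:\mu(A_\omega(e))\le1\}$. There are at most $2^{3^d}$ labels, so it suffices to bound the mass of the set $E$ of light edges with a given label $\Omega$.

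Fix any $p\in\mathcal P$ and $q\in\mathcal O$, not necessarily adjacent, and let
$$\alpha(u):=\mu\{p':(p',q)\in E\text{ has type }u\},\qquad\beta(v):=\nu\{q':(p,q')\in E\text{ has type }v\}.$$
Both functions are bounded by $K$. Write $|\alpha|$ and $|\beta|$ for their sums. Since $u+v$ takes at most $(2h)^d$ values, the Cauchy–Schwarz inequality gives
$$(|\alpha||\beta|)^2\le(2h)^d\sum_{u+v=u'+v'}\alpha(u)\alpha(u')\beta(v)\beta(v').$$
Split the sum according to $\omega:=\operatorname{sign}(u'-u)=-\operatorname{sign}(v'-v)$, and fix $u,v$ with $\alpha(u)\beta(v)>0$.

- If $\omega\in\Omega$, the values $\alpha(u')$ add up to at most 1, and $\beta(v')\le K$.
- If $\omega\notin\Omega$, then by (8) the values $\beta(v')$ add up to at most 1, and $\alpha(u')\le K$.

Each $\omega$ therefore contributes at most $K|\alpha||\beta|$, so $|\alpha||\beta|\le6^dKh^d$.

Here $|\alpha|$ depends only on $q$ and $|\beta|$ only on $p$. Hence either $|\alpha|\lesssim h^{d/2}$ for all $q$, or $|\beta|\lesssim h^{d/2}$ for all $p$. In both cases the mass of $E$ is $\lesssim h^{d/2}(\mu(\mathcal P)+\nu(\mathcal O))$. ∎

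## B Missing Proofs of Section 5

### B.1 Proof of Theorem 4

Rescale space and values by the same factor, so that $\mathcal X=[-T,T]^d$ with $T:=1/(16\varepsilon)$ and the accuracy is $\frac18$. This preserves Lipschitz constants, $\sigma$ and $Q$, and we have $(1-\lambda)T\le\frac1{16}$.

An *orthant* $O$ is defined by one or more constraints $\pm x_j\ge a_j$, at most one per coordinate, with $|a_j|\le T/3$. Let $\psi_O(x)$ be the smallest of the slacks $\pm x_j-a_j$. This function is 1-Lipschitz.

Both constructions produce a 1-Lipschitz function $\Psi$ and a point $z$ with $\Psi(z)\le-\frac12$, and take $f:=-\lambda(\Psi+\frac14)_+$. Then $f^\star=0$, and the cube of Lemma 1 centered at $y$ has radius
$$\Delta(y)+\tfrac18\le\max\{\Psi(y)+\tfrac38,\ \tfrac18\}.\tag{9}$$

Suppose that $\mathcal X\setminus B(z,\frac12)$ is covered by $N$ orthants with $\psi_O\le\Psi$. Each set $O\cap\mathcal X$ is covered by at most $2^d$ cubes of radius $R:=2T/3$ whose centers $c\in\mathcal X$ satisfy $\psi_O(c)=R$. At such a center, $\Delta(c)\ge\lambda(R+\frac14)\ge R+\frac18$. Covering $B(z,\frac12)$ by cubes of radius $\frac18$, we obtain
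$$Q(f,\tfrac18)\le2^dN+4^d.\tag{10}$$

#### The factor $\log\Gamma$

Let $Z_0:=[-T/4,T/4]^2\times\{0\}^{d-2}$. To each $z\in Z_0$, associate the following $2d+4$ orthants:

- the four orthants $\{\pm(x_1-z_1)\ge0,\ \pm(x_2-z_2)\ge\frac12\}$;
- the four orthants obtained by exchanging the indices 1 and 2;
- the half-spaces $\{\pm x_j\ge\frac12\}$ for $j\ge3$.

They cover $\mathcal X\setminus B(z,\frac12)$. Let $\Psi_z$ be the maximum of their functions $\psi_O$, so that $\Psi_z(z)=-\frac12$.

We answer $n:=\lfloor\log_{16}T\rfloor$ queries $y_1,\dots,y_n$ of $A^+$ adversarially. Suppose that the square $Z_{i-1}$ has side $s$, and write $y:=y_i$. As $q$ moves along the middle half of the horizontal axis of $Z_{i-1}$, the number $|y_1-q_1|$ covers an interval of length at least $s/4$. So for some such $q$, it differs from $|y_2-q_2|$ by at least $s/8$.

Let $Z_i\subset Z_{i-1}$ be the square of side $s/16\ge\frac12$ centered at $q$. For all $z,z'\in Z_i$,
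$$\min\{|y_1-z_1|,|y_2-z_2|\}+\tfrac12\le\max\{|y_1-z_1'|,|y_2-z_2'|\}.$$
Set $\Phi_i:=\max_{z\in Z_i}\Psi_z$. It follows that, for all $z'\in Z_i$,
$$\Phi_i(y_i)\le\|y_i-z'\|-\tfrac12\qquad\text{and}\qquad\|y_i-z'\|\ge\tfrac12 .$$
We answer with the value of $f$ that corresponds to $\Psi(y_i)=\max_{k\le i}\{\Phi_k(y_k)-\|y_i-y_k\|\}$.

At the end, pick $z\in Z_n$ and let
$$\Psi:=\max\Big\{\Psi_z,\ \max_{k\le n}\big(\Phi_k(y_k)-\|\cdot-y_k\|\big)\Big\}.$$
The functions $\Phi_k$ are 1-Lipschitz, nonincreasing in $k$, and at least $\Psi_z$. So $\Psi$ is consistent with all the answers, and $\Psi(z)\le-\frac12$.

By (10), $Q\lesssim1$. By (9), none of the $n$ cubes contains $z$. Lemma 1 then gives $\sigma(A,f,\frac18)\ge n\gtrsim\log\Gamma$.

#### The higher power

This bound is only needed for $d\ge6$. Let $r:=\lfloor d/2\rfloor-1$.

**Points and boxes.** For an integer $k\ge2$, let $S:=\binom{k+r-1}{r-1}\ge r$, let $b\le2S$ be the least prime with $b\ge S$, and let $n:=b^{k+1}$.

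To each polynomial $\phi\in\mathbb F_b[t]$ of degree at most $k$, associate a point $p\in\{0,\dots,n-1\}^r$. The base-$b$ digits of $p_i$, starting from the most significant, are the coefficients of $\phi$ in increasing powers of $t-i$. Let $\Pi$ be the set of these $n$ points.

For each of the $S$ *shapes* $(k_1,\dots,k_r)\in\mathbb N^r$ with sum $k$, prescribing the first $k_i$ digits of every $p_i$ defines a box. It amounts to prescribing $\phi$ modulo $\prod_i(t-i)^{k_i}$. So the boxes of a given shape partition $\Pi$ into sets of size $b$. Two boxes of different shapes share at most one point, since together they prescribe $\phi$ modulo a polynomial of degree greater than $k$.

**Embedding.** Let $J:=(2n+2)^{2r}$, and choose $k$ maximal subject to $J+1\le T/3$. Since $\log J\lesssim k\log k$, we have
$$k\gtrsim\log\Gamma/\log\log\Gamma\qquad\text{and}\qquad\ln b\lesssim\log\log\Gamma .$$

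The *corners* are the vectors $(p,-p,j,-j)$ with $p\in\Pi$ and $0\le j\le J$. If $d$ is odd, we append a zero to these vectors and to those below. Every corner has coordinate sum zero, so no corner dominates another. The *marked points* are the corners shifted by $(\frac12,\dots,\frac12)$. Let $z$ be a marked point with $j=0$. We use two kinds of orthants.

- For each box $\prod_i[\alpha_i,\beta_i]$ and each $j\ge1$, the orthant $\{x\ge(\alpha,-\beta,j,-j)\}$ is *secret*. It contains exactly $b$ marked points, none of which is $z$.
- An orthant with integer thresholds is *public* if it contains at most one marked point and does not contain $z$.

The intersection of two distinct secret orthants is public.

Select each secret orthant independently with probability $\eta:=(\ln b)/S$. Let $\Psi$ be the maximum of $\psi_O$ over all public and all selected orthants. Then $\Psi(z)\le-\frac12$.

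**Upper bound on $Q$.** We cover $\mathcal X\setminus B(z,\frac12)$ in three steps.

First, take all selected orthants. For each corner $v$ whose marked point is neither $z$ nor in a selected orthant, add the public orthant $\{x\ge v\}$. Each marked point with $j\ge1$ lies in $S$ secret orthants, and $(1-\eta)^S\le1/b$. So this step uses at most $Jn(\ln b+1)/b+n$ orthants in expectation.

Second, let $v$ be the corner of $z$. The $d$ public orthants $\{x\ge v+e_i\}$ cover $\{x\ge v\}\setminus B(z,\frac12)$.

Third, suppose that $x$ dominates no corner. Then one of the following holds.

- Its first $2r$ coordinates dominate no vector $(p,-p)$. Then $x$ lies in the orthant of all $w$ with $w_i\le\max\{\lfloor x_i\rfloor+1,-n\}$ for those $i\le2r$ such that $x_i<n$. There are at most $J$ such orthants.
- Its next two coordinates $(x',x'')$ dominate no vector $(j,-j)$. Then $x$ lies in $\{x'\le0\}$, in $\{x''\le-J\}$, or in $\{x'\le j+1,\ x''\le-j\}$ for some $0\le j<J$.
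- The dimension is odd and $x_d\le0$.

None of the orthants of this third step contains a marked point, so they are public. Since $b\le n\le J$, (10) gives
$$\mathbb E\,Q\lesssim Jn(\ln b)/b.\tag{11}$$

**Lower bound on $\sigma$.** Fix $y\in\mathcal X$. For distinct secret orthants, $\min\{\psi_O,\psi_{O'}\}=\psi_{O\cap O'}$ and $O\cap O'$ is public. So at most one secret orthant $O(y)$ has a value at $y$ that exceeds all public values. The answer $f(y)$ thus depends only on $y$ and on whether $O(y)$ is selected.

Suppose that $\Psi(y)=\psi_O(y)$, and let $v$ be a marked point with $\|v-y\|\le\Psi(y)+\frac38$. Then $\psi_O(v)\ge-\frac38$. As $\psi_O(v)\in\mathbb Z+\frac12$, this forces $v\in O$. By (9), the cube centered at $y$ therefore contains at most one marked point, unless $O(y)$ is selected, in which case its marked points lie in $O(y)$ or number at most one.

When an orthant appears as $O(y)$ for the first time, it is selected with probability $\eta$, independently of the past. So the first $q$ queries of $A^+$ cover, in expectation, at most $q(1+\eta b)\le3q\ln b$ marked points.

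Take $q:=\lfloor Jn/(12\ln b)\rfloor$. There are more than $Jn$ marked points, so Markov's inequality and Lemma 1 give $\sigma(A,f,\frac18)\ge q$ with probability at least $\frac34$. Also, $Q\le4\,\mathbb EQ$ with probability at least $\frac34$. By (11), some outcome satisfies
$$\frac{\sigma(A,f,\frac18)}{Q(f,\frac18)}\gtrsim\frac b{(\ln b)^2}\gtrsim\frac{k^{r-1}}{(\log\log\Gamma)^2}\gtrsim\frac{(\log\Gamma)^{r-1}}{(\log\log\Gamma)^{r+1}}.\qquad∎$$

### B.2 Proof of Proposition 1

Let $v:=(3,0,\dots,0)$. Define $\Delta_0(x):=\max\{|x_1|-2\varepsilon,\,4\varepsilon\}$ on the left box, and $\Delta_0(x):=\min\{\|x-v\|,\,1-2\varepsilon\}$ on the right box. For $z\in\mathcal X$ with $z_1=1$, let $\Delta_z$ equal $\Delta_0$ on the left box and $\max\{\Delta_0,\ 1+4\varepsilon-\|\cdot-z\|\}$ on the right box.

The boxes are at distance 1, and values on different boxes differ by at most 1. So all these functions are 1-Lipschitz. They vanish at $v$, and $\Delta_z=\Delta_0$ at distance at least $6\varepsilon$ from $z$.

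For $f=-\Delta_z$, take the cubes (1) centered at the following points:

- $z$, $(-1,\frac12,\dots,\frac12)$ and $(2,\frac12,\dots,\frac12)$;
- the $d-1$ points obtained from $(3,\frac12,\dots,\frac12)$ by replacing one entry $\frac12$ with 1.

They cover $\mathcal X$ except for a cube of side $3\varepsilon$ at $v$. Hence $Q(f,\varepsilon)\lesssim1$.

A cube $B(y,\Delta_0(y)+\varepsilon)$ meets the face $\{x_1=0\}$ only if its radius is $5\varepsilon$. Run $A^+$ on $-\Delta_0$ for $n:=\lfloor c_d\,\varepsilon^{-(d-1)}\rfloor$ rounds, with $c_d$ small. The resulting cubes do not cover this face, and some $z$ with $z_1=1$ is at distance at least $6\varepsilon$ from all the queries. The run on $f=-\Delta_z$ is identical, so Lemma 1, whose proof holds on any domain, gives $\sigma(A,f,\varepsilon)\ge n$. ∎
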